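\documentclass[a4paper,11pt]{article}

\usepackage{amsmath,amssymb,amsthm,fullpage}

\newcommand{\RR}{\mathbb R}
\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\FF}{\mathcal F}
\newcommand{\eps}{\varepsilon}
\newcommand*{\abs}[1]{\lvert#1\rvert}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{A short proof of non-synchronisation for competing types in preferential attachment graphs with communities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Haslegrave, Jordan and Yarrow studied two types competing on a preferential attachment graph which is divided into communities. They showed that if the communities interact weakly, and each is assigned a linearly stable fixed point of the type assignment rule, then with positive probability every community converges to a limit near its own assigned point.

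We give a short, self-contained proof of this theorem. The implicit function theorem locates the limit in advance, and a single supermartingale shows that the process can converge to it. The argument also gives a polynomial rate of convergence, and works under the weakest possible condition on the initial graph.

\medskip
\noindent\textbf{Keywords:} preferential attachment; competing types; communities; synchronisation; supermartingales
\end{abstract}

\section{Introduction}

In the model of Antunovi\'c, Mossel and R\'acz \cite{AMR}, each vertex arriving in a preferential attachment graph looks at the types of its neighbours and then becomes red or blue. They proved that the proportion of red converges, and that the limit is a fixed point of a polynomial $R$ determined by the rule which the vertices follow. Haslegrave, Jordan and Yarrow \cite{HJY} placed this competition on the graphs of Jordan \cite{Jordan}, in which vertices belong to communities, and asked whether the communities must \emph{synchronise}, that is, share one limit.

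The same question has been studied for interacting urns and similar processes. Synchronisation was proved under linear reinforcement by Dai Pra, Louis and Minelli \cite{DLM} and by Aletti, Crimaldi and Ghiglietti \cite{ACG}, whereas Crimaldi, Louis and Minelli \cite{CLM} found that it can fail under non-linear reinforcement. For preferential attachment, the first main theorem of \cite{HJY} says that it can fail whenever $R$ has two linearly stable fixed points and the interaction is weak enough. The proof there couples each community between two auxiliary urns, estimates the upcrossings of these urns, and repeats the construction infinitely often in order to squeeze the bounds together. It also relies on the convergence of the community sizes, proved in \cite{Jordan}.

Our aim is to prove this result (Theorem \ref{different}) directly. We treat the sizes of the communities and their proportions of red as a single vector. When there is no interaction, the drift of this vector vanishes at the desired point, and its Jacobian there is diagonal with negative entries. For weak interaction the drift therefore still has a zero nearby, and still points towards that zero. One application of the maximal inequality, to the squared distance from the zero weighted by a power of time, then shows both that the process can stay close and that it converges. No urns, couplings or iteration are needed, and we use no result from \cite{HJY}, from \cite{Jordan} or from the theory of stochastic approximation.

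The individual ideas have a long history. Continuing an equilibrium away from the uncoupled case by the implicit function theorem is standard for deterministic networks; see MacKay and Sepulchre \cite{MS}. Lemma \ref{trap} uses the stochastic Lyapunov method, as in Kushner \cite{Kushner} and Robbins and Siegmund \cite{RS}. It is an elementary instance of the principle that an attainable attractor is a limit with positive probability, for which see Bena\"{\i}m \cite[Section 7]{Benaim} and Pemantle \cite[Theorem 2.16]{Pemantle}. That principle is combined with a Jacobian calculation in \cite{HJY} itself, for two particular two-community structures (Theorem 3.6 and Section 5.1 there). Our contribution is to show that this approach gives the general theorem, and that all of its steps can be carried out in a few lines each.

Section \ref{sect:def} describes the model and Section \ref{sect:results} states the results, which are proved in Section \ref{sect:proofs}. In Section \ref{sect:examples} we compute the limits for small interaction strength.

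\section{Definitions and notation}\label{sect:def}

\subsection{Graph model}

Fix an integer $m\geq 1$, a set of communities $S=\{1,\ldots,N\}$, a probability vector $\mu$ on $S$ with positive entries, and a non-negative matrix $A=(\alpha_{i,j})_{i,j\in S}$ with positive diagonal. The initial graph is finite, meets every community and has no isolated vertex. At each step one vertex is added, and is placed in community $j$ with probability $\mu_j$. It then chooses $m$ existing vertices independently, with replacement, and is joined to each of them. In each choice, a vertex $v$ of community $i$ has probability proportional to $\alpha_{i,j}\deg(v)$.

We label time so that the graph at time $t$ has $mt$ edges. Thus $t$ increases in unit steps from a positive starting value, which need not be an integer.

\subsection{Type assignment}

Every vertex is permanently red or blue. The types in the initial graph are given. A new vertex for which $k$ of the $m$ choices were red becomes red with probability $p_k$, and blue otherwise. If each choice is red with probability $x$, the new vertex is therefore red with probability
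\[R(x)=\sum_{k=0}^m\binom mk x^k(1-x)^{m-k}p_k.\]
A fixed point $z\in[0,1]$ of $R$ is \emph{stable} if $(x-z)(R(x)-x)<0$ for all $x\in[0,1]\setminus\{z\}$ near $z$, and \emph{linearly stable} if $R'(z)<1$.

Let $Y^{(t)}_i$ be the fraction of all edge-ends at time $t$ which lie in community $i$, and let $Z^{(t)}_i$ be the fraction of those which belong to red vertices. We put $W^{(t)}=(Y^{(t)},Z^{(t)})\in[0,1]^{2N}$, and write $\FF_t$ for the history up to time $t$. The Euclidean norm is denoted by $\abs{\cdot}$.

\section{Results}\label{sect:results}

Fix a non-negative matrix $A_1$ with positive diagonal. For $\theta\geq0$, let $A_\theta$ be obtained by multiplying the off-diagonal entries of $A_1$ by $\theta$, so that $A_\theta=(1-\theta)A_0+\theta A_1$. From now on $A=A_\theta$.

Some condition on the initial types is unavoidable: if $p_0=0$ and the initial graph is entirely blue, then red never appears. Call $z\in[0,1]^N$ \emph{feasible} if every community $i$ with $z_i>0$ has positive probability of ever containing a red vertex, and every community $i$ with $z_i<1$ has positive probability of ever containing a blue one. This does not depend on the value of $\theta>0$. Every $z$ is feasible if each community starts with both types. The latter assumption is not written in the statement of \cite[Theorem 3.1]{HJY}, but is made in its proof (see Lemma 4.3 there).

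\begin{theorem}[{\cite[Theorem 3.1]{HJY}}]\label{different}
Let $z_1,\ldots,z_N$ be linearly stable fixed points of $R$, with $z=(z_1,\ldots,z_N)$ feasible. For every $\eps>0$ there is $\theta_\eps>0$ with the following property. Whenever $0<\theta<\theta_\eps$, there are constants $\tilde z_1,\ldots,\tilde z_N$ with $\abs{\tilde z_i-z_i}<\eps$ such that
\[\PP\bigl(Z^{(t)}_i\to\tilde z_i\text{ for every }i\bigr)>0.\]
In particular, if the $z_i$ are not all equal, then for all sufficiently small $\theta>0$ the communities have positive probability of converging to limits which are not all equal.
\end{theorem}

\begin{remark}
Feasibility cannot be weakened. If it fails for community $i$, then almost surely $Z^{(t)}_i$ is identically $0$ although $z_i>0$, or identically $1$ although $z_i<1$. In either case the conclusion is false for small $\eps$.
\end{remark}

\begin{remark}
The proof shows that the $\tilde z_i$ may be taken to be smooth functions of $\theta$. It also shows that, with positive probability, $Z^{(t)}_i=\tilde z_i+O(t^{-\kappa/2})$ for every $i$, for some $\kappa>0$ depending only on $R$ and $z$.
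\end{remark}

It is observed in \cite[Remark 3.2]{HJY} that a weaker conclusion holds without linear stability. Our method gives this too.

\begin{proposition}\label{weak}
Let $z_1,\ldots,z_N$ be stable fixed points of $R$, with $z$ feasible, and let $\eps>0$. For all sufficiently small $\theta>0$, there is positive probability that $\abs{Z^{(t)}_i-z_i}<\eps$ for every $i$ and all large $t$.
\end{proposition}

\section{Proofs}\label{sect:proofs}

Throughout, $z$ is a feasible vector of fixed points of $R$, and $w_0=(\mu,z)$. We write points of $\RR^{2N}$ as $w=(y,x)$ with $y,x\in\RR^N$.

\subsection{Stochastic approximation}

Define
\[q_{i,j}=q_{i,j}(\theta,y)=\frac{\alpha_{i,j}y_i}{\sum_k\alpha_{k,j}y_k}.\]
When $W^{(t)}=(y,x)$, this is the probability that a given edge from a new vertex in community $j$ goes to community $i$. Suppose that the next step adds $d_i$ edge-ends to community $i$, of which $r_i$ are red. Then $0\leq r_i\leq d_i\leq 2m$, and
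\begin{equation}\label{increments}
Y^{(t+1)}_i-y_i=\frac{d_i-2my_i}{2m(t+1)},\qquad Z^{(t+1)}_i-x_i=\frac{r_i-x_id_i}{2mty_i+d_i}.
\end{equation}
An edge which goes to community $i$ meets a red vertex with probability $x_i$, so the edge-ends added at existing vertices contribute nothing to the mean of $r_i-x_id_i$. The new vertex lies in community $i$ with probability $\mu_i$, and in that case it is red with probability $R(\sum_jq_{j,i}x_j)$. Hence
\[\EE(d_i\mid\FF_t)=m\mu_i+m\sum_j\mu_jq_{i,j},\qquad
\EE(r_i-x_id_i\mid\FF_t)=m\mu_i\Bigl(R\Bigl(\sum_jq_{j,i}x_j\Bigr)-x_i\Bigr).\]
Replacing the denominators in \eqref{increments} by $2mt$ and $2mty_i$ causes an error of $O(t^{-2})$, provided the $y_i$ are bounded away from zero. So, uniformly for $W^{(t)}$ in any set on which they are,
\begin{equation}\label{drift}
\abs{W^{(t+1)}-W^{(t)}}=O(t^{-1}),\qquad \EE(W^{(t+1)}-W^{(t)}\mid\FF_t)=t^{-1}F_\theta(W^{(t)})+O(t^{-2}),
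\end{equation}
where
\[F_\theta(y,x)=\biggl(\Bigl(\frac{\mu_i}2+\frac12\sum_j\mu_jq_{i,j}-y_i\Bigr)_{i\in S},\ \Bigl(\frac{\mu_i}{2y_i}\Bigl(R\Bigl(\sum_jq_{j,i}x_j\Bigr)-x_i\Bigr)\Bigr)_{i\in S}\biggr).\]
This is a rational function of $(\theta,w)$, and it is smooth near any point with $\theta\geq0$ and all $y_i>0$. At $\theta=0$ the matrix $(q_{i,j})$ is the identity, so
\begin{equation}\label{uncoupled}
F_0(y,x)=\biggl(\mu-y,\ \Bigl(\frac{\mu_i}{2y_i}\bigl(R(x_i)-x_i\bigr)\Bigr)_{i\in S}\biggr).
\end{equation}

\subsection{Reaching and trapping}

In the next two lemmas $\theta>0$ is fixed. The first says that the process can get near $w_0$.

\begin{lemma}\label{reach}
If $\mathcal N$ is a neighbourhood of $w_0$, then $\PP(W^{(T)}\in\mathcal N)>0$ for all large $T$.
\end{lemma}

\begin{proof}
By a \emph{move} we mean a choice of community and type for the new vertex and for each of its $m$ neighbours. The moves determine $W^{(t)}$. A move which is possible (has positive probability) at one time remains possible ever after, since vertices never disappear. We may therefore concatenate the sequences of moves provided by feasibility. This gives a finite possible sequence after which each community $i$ contains a red vertex if $z_i>0$, and a blue vertex if $z_i<1$.

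Extend this sequence by independent random moves, generated as follows. Choose $i$ with law $\mu$, and put the new vertex and all its neighbours in community $i$. Let each neighbour independently be red with probability $z_i$, and give the new vertex its type by the usual rule. All moves generated in this way are possible, as $\alpha_{i,i}>0$. On average, one such move adds $2m\mu_i$ edge-ends to community $i$, of which $m\mu_i(z_i+R(z_i))=2m\mu_iz_i$ are red. By the law of large numbers, the resulting state converges to $w_0$ almost surely. So for every large $T$, some possible sequence of moves gives $W^{(T)}\in\mathcal N$.
\end{proof}

The second lemma says that the process can then be trapped. We use the maximal inequality: a non-negative supermartingale $(M_t)_{t\geq T}$ satisfies $\PP(\sup_tM_t\geq a\mid\FF_T)\leq M_T/a$ for $a>0$.

\begin{lemma}\label{trap}
Let $V\colon\RR^{2N}\to[0,\infty)$ be a $C^2$ function, let $h>V(w_0)$ and let $0\leq\kappa<1$. Suppose that at every point of $K=\{w\in[0,1]^{2N}:V(w)\leq h\}$ all the $y_i$ are positive and
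\[\langle\nabla V,F_\theta\rangle\leq-\kappa V.\]
Then for some $T$ there is positive probability that $V(W^{(t)})<h(T/t)^\kappa$ for all $t\geq T$.
\end{lemma}

\begin{proof}
Write $V_t=V(W^{(t)})$. Since $K$ is compact, \eqref{drift} and Taylor's theorem give a constant $C$ such that, whenever $t\geq1$ and $W^{(t)}\in K$,
\[\EE(V_{t+1}\mid\FF_t)\leq(1-\kappa/t)V_t+Ct^{-2}.\]
Multiply by $(t+1)^\kappa$, which is at most $t^\kappa(1+\kappa/t)\leq 2t^\kappa$. We find that
\[U_t=t^\kappa V_t+2C\sum_{n\geq0}(t+n)^{\kappa-2}\]
satisfies $\EE(U_{t+1}\mid\FF_t)\leq U_t$ whenever $t\geq1$ and $W^{(t)}\in K$.

Now $T^{-\kappa}U_T=V_T+O(1/T)$ and $V(w_0)<h$. By Lemma \ref{reach} we can thus fix $T\geq1$ for which the event $E=\{U_T<hT^\kappa\}$ has positive probability. Let $\tau$ be the first time $t\geq T$ with $U_t\geq hT^\kappa$. For $T\leq t<\tau$ we have $V_t<h(T/t)^\kappa\leq h$, and so $W^{(t)}\in K$. Hence $(U_{t\wedge\tau})_{t\geq T}$ is a non-negative supermartingale, and on $E$ we have
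\[\PP(\tau<\infty\mid\FF_T)\leq\frac{U_T}{hT^\kappa}<1.\]
So $\tau=\infty$ with positive probability, as required.
\end{proof}

\subsection{Proof of Theorem \ref{different}}

Choose $\kappa\in(0,1)$ with $R'(z_i)<1-\kappa$ for all $i$. By \eqref{uncoupled}, and since $R(z_i)=z_i$, we have $F_0(w_0)=0$ and
\[DF_0(w_0)=\operatorname{diag}\Bigl(-1,\ldots,-1,\frac{R'(z_1)-1}2,\ldots,\frac{R'(z_N)-1}2\Bigr).\]
All these diagonal entries are less than $-\kappa/2$. By continuity, there is $\rho$ with $0<2\rho<\min\{\eps,\mu_1,\ldots,\mu_N\}$ such that
\begin{equation}\label{negative}
\langle u,DF_\theta(w)u\rangle\leq-\frac\kappa2\abs u^2\quad\text{for all }u\in\RR^{2N},\ \abs{w-w_0}\leq2\rho\text{ and }0\leq\theta\leq\rho.
\end{equation}
As $DF_0(w_0)$ is invertible, the implicit function theorem gives $\theta_\eps\in(0,\rho)$ and a smooth curve $w_\theta=(\tilde y,\tilde z)$ through $w_0$ such that $F_\theta(w_\theta)=0$ and $\abs{w_\theta-w_0}<\rho$ for $0\leq\theta<\theta_\eps$. In particular $\abs{\tilde z_i-z_i}<\eps$.

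Fix $\theta\in(0,\theta_\eps)$, and take $V(w)=\abs{w-w_\theta}^2$ and $h=\rho^2$, so that $V(w_0)<h$. If $V(w)\leq h$ and $u=w-w_\theta$, then the segment from $w_\theta$ to $w$ lies within distance $2\rho$ of $w_0$. Thus the $y_i$ are positive on it, and by \eqref{negative}
\[\langle\nabla V(w),F_\theta(w)\rangle=2\langle u,F_\theta(w)-F_\theta(w_\theta)\rangle=2\int_0^1\langle u,DF_\theta(w_\theta+su)u\rangle\,ds\leq-\kappa V(w).\]
Lemma \ref{trap} now shows that, with positive probability, $\abs{W^{(t)}-w_\theta}<\rho(T/t)^{\kappa/2}$ for all $t\geq T$. On this event $Z^{(t)}_i\to\tilde z_i$ for every $i$.

For the last assertion of the theorem, take $\eps=\abs{z_i-z_j}/2$, where $z_i\neq z_j$.\qed

\subsection{Proof of Proposition \ref{weak}}

By stability, we can choose $\rho$ with $0<2\rho<\min\{\eps,\mu_1,\ldots,\mu_N\}$ so small that
\[\langle w-w_0,F_0(w)\rangle=-\abs{y-\mu}^2+\sum_i\frac{\mu_i}{2y_i}(x_i-z_i)\bigl(R(x_i)-x_i\bigr)<0\]
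on the compact set $\{w\in[0,1]^{2N}:\rho\leq\abs{w-w_0}\leq2\rho\}$. For small $\theta$, continuity gives $\langle w-w_0,F_\theta(w)\rangle<0$ on the same set. Let $V(w)=\max\{\abs{w-w_0}^2-\rho^2,0\}^3$. Its gradient is a non-negative multiple of $w-w_0$, and vanishes when $\abs{w-w_0}\leq\rho$. So Lemma \ref{trap} applies with $h=(3\rho^2)^3$ and $\kappa=0$. With positive probability, therefore, $\abs{W^{(t)}-w_0}<2\rho<\eps$ for all large $t$.\qed

\section{Examples}\label{sect:examples}

Since the limit in Theorem \ref{different} is a zero of $F_\theta$, it can be expanded in powers of $\theta$. Write $A_1=(a_{i,j})$ and
\[b_i=\sum_j\frac{a_{j,i}\mu_j}{a_{i,i}\mu_i}(z_j-z_i).\]
From $w_\theta=w_0+O(\theta)$ we get $\sum_jq_{j,i}\tilde z_j=\tilde z_i+\theta b_i+O(\theta^2)$. The equation $F_\theta(w_\theta)=0$ then gives $\tilde z_i=R\bigl(\tilde z_i+\theta b_i+O(\theta^2)\bigr)$, whence
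\[\tilde z_i=z_i+\frac{R'(z_i)}{1-R'(z_i)}\,b_i\theta+O(\theta^2).\]

For instance, suppose that $m=3$ and each new vertex follows the majority of its neighbours. Then $R(x)=3x^2-2x^3$, whose linearly stable fixed points are $0$ and $1$. The derivative vanishes at both, so $\tilde z_i=z_i+O(\theta^2)$, and substituting back gives
\[\abs{\tilde z_i-z_i}=3b_i^2\theta^2+O(\theta^3)\]
for any number of communities. With $N=2$, $\mu_1=\mu_2=\frac12$, all $a_{i,j}=1$ and $z=(0,1)$, the limits are $3\theta^2+O(\theta^3)$ and $1-3\theta^2+O(\theta^3)$. This agrees with the exact values
\[\frac12\mp\frac{1+\theta}{2(1-\theta)}\sqrt{\frac{1-5\theta}{1-\theta}},\]
which can be read off from \cite[Table 1]{HJY} and are credited there to Yarrow's thesis.

\begin{thebibliography}{99}

\bibitem{ACG} G. Aletti, I. Crimaldi and A. Ghiglietti, Synchronization of reinforced stochastic processes with a network-based interaction. \emph{Ann. Appl. Probab.} \textbf{27} (2017), 3787--3844.

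\bibitem{AMR} T. Antunovi\'c, E. Mossel and M. Z. R\'acz, Coexistence in preferential attachment networks. \emph{Combin. Probab. Comput.} \textbf{25} (2016), 797--822.

\bibitem{Benaim} M. Bena\"{\i}m, Dynamics of stochastic approximation algorithms. In \emph{S\'eminaire de Probabilit\'es XXXIII}, Lecture Notes in Math. 1709, Springer, 1999, 1--68.

\bibitem{CLM} I. Crimaldi, P.-Y. Louis and I. G. Minelli, Interacting nonlinear reinforced stochastic processes: synchronization or non-synchronization. \emph{Adv. in Appl. Probab.} \textbf{55} (2023), 275--320.

\bibitem{DLM} P. Dai Pra, P.-Y. Louis and I. G. Minelli, Synchronization via interacting reinforcement. \emph{J. Appl. Probab.} \textbf{51} (2014), 556--568.

\bibitem{HJY} J. Haslegrave, J. Jordan and M. Yarrow, Competing types in preferential attachment graphs with community structure. arXiv:2212.13235.

\bibitem{Jordan} J. Jordan, Geometric preferential attachment in non-uniform metric spaces. \emph{Electron. J. Probab.} \textbf{18} (2013), no.~8.

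\bibitem{Kushner} H. J. Kushner, \emph{Stochastic Stability and Control}. Academic Press, 1967.

\bibitem{MS} R. S. MacKay and J.-A. Sepulchre, Multistability in networks of weakly coupled bistable units. \emph{Physica D} \textbf{82} (1995), 243--254.

\bibitem{Pemantle} R. Pemantle, A survey of random processes with reinforcement. \emph{Probab. Surv.} \textbf{4} (2007), 1--79.

\bibitem{RS} H. Robbins and D. Siegmund, A convergence theorem for non negative almost supermartingales and some applications. In \emph{Optimizing Methods in Statistics}, Academic Press, 1971, 233--257.

\end{thebibliography}

\end{document}
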